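\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=450pt,totalheight=650pt]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\cS}{(\mathcal{S})}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Multi-parameter singular Radon transforms:\\ the curvature condition for smooth exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
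\maketitle

\begin{abstract}
We determine which curvature condition guarantees the $L^p$ boundedness of
\[
f\mapsto \psi(x)\int f\big(e^{\sum t^\alpha X_\alpha}x\big)K(t)\,dt
\]
for all product kernels $K$, when the $X_\alpha$ are linearly independent $C^\infty$ vector fields and each of the finitely many monomials $t^\alpha$ involves a single parameter. We give a spanning condition on commutators at a point. It holds if and only if every family of vector fields with the given Taylor series yields bounded operators. With one parameter and at least two monomials, it is the curvature condition of Christ, Nagel, Stein, and Wainger. With several parameters it is strictly stronger. In particular, there are two vector fields on $\R^3$, satisfying H\"ormander's condition everywhere, for which the double Hilbert transform and the strong maximal function are unbounded on every $L^p$, $p<\infty$. We also show that strong differentiation of indicator functions can fail in the exponential coordinates of a smooth frame.
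\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the $C^\infty$ theory of the operators
\begin{equation}\label{EqT}
Tf(x)=\psi(x)\int f(\gamma_t(x))K(t)\,dt,\qquad
\gamma_t(x)=\exp\Big(\sum_{\alpha\in\sA}t^\alpha X_\alpha\Big)x.
\end{equation}
Here $\sA$ is a finite set of multi-indices, the $X_\alpha$ are smooth vector fields on $\R^n$, and $\psi$ is a cutoff function. The kernel $K$ is a product kernel on $\R^{N}=\R^{N_1}\times\cdots\times\R^{N_\nu}$ with small support.

When $\nu=1$, Christ, Nagel, Stein, and Wainger \cite{CNSW} proved that $T$ is bounded on $L^p$, $1<p<\infty$, if the $X_\alpha$ satisfy H\"ormander's condition. This condition can be read from the Taylor series of the vector fields at one point. For general $\nu$, Street \cite{Str} proved $L^2$ bounds, and Stein and Street \cite{SS2} proved $L^p$ bounds and a maximal theorem, under two hypotheses. The first asks that the commutators of the vector fields attached to \emph{pure powers} (monomials involving only one factor of $\R^N$) be finitely generated, uniformly at all $\nu$-parameter scales. The second asks that these commutators control the remaining vector fields.

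For real analytic $\gamma$ the picture is complete. The first hypothesis is automatic \cite{SS3}, and Zhang \cite{Zha} proved that the second is necessary. For smooth vector fields the role of the first hypothesis has been unclear. Street showed that it can fail \cite[\S17.4]{Str}. He also showed that it does not follow from finite generation of the involutive distributions belonging to each parameter and to all parameters together \cite[\S17.7]{Str}. He did not decide whether the operators can then be unbounded. For arbitrary smooth $\gamma$ there are classical counterexamples, built from curves that are flat in $t$ \cite{SW}. They do not have the form \eqref{EqT}, where the dependence on $t$ is prescribed.

This leaves a basic question. Suppose that only pure powers occur, so that the second hypothesis is empty. Does H\"ormander's condition suffice, as it does for one parameter? If not, what replaces it? We show that it does not suffice, and we find the exact replacement.

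\subsection{Informal statement of the main result}

Consider $\gamma_{s,t}(x)=e^{sX_1+tX_2}x$, where $X_1,X_2$ are linearly independent at $0$ and $K(s,t)$ is a product kernel on $\R\times\R$. Our main theorem says, in this case, that the following are equivalent.
\begin{itemize}
\item For every pair of smooth vector fields with the same Taylor series at $0$ as $X_1,X_2$, all of the operators \eqref{EqT} are bounded on $L^p$ near $0$.
\item Each of the two lists
\[
X_1,\ X_2,\ \ad(X_1)X_2,\ \ad(X_1)^2X_2,\ \ldots\qquad\text{and}\qquad
X_2,\ X_1,\ \ad(X_2)X_1,\ \ad(X_2)^2X_1,\ \ldots
\]
spans the tangent space at $0$.
\end{itemize}
The same holds for the two-parameter maximal function. Thus the commutators that matter are those which are \emph{linear} in one of the two vector fields. In the language of sub-Riemannian geometry \cite{Mon}, the obstruction is an integral curve of $X_1$ or $X_2$ that is abnormal to infinite order at $0$. The general result is Theorem \ref{ThmMain}.

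Sufficiency of the condition is a short deduction from \cite{Str,SS2}. The new content is its necessity, together with the examples in Theorems \ref{ThmHor} and \ref{ThmDiff}. We do not settle the conjectures of Zygmund and Stein for straight lines $\gamma_t(x)=x+tv(x)$ in dimensions $n\geq3$. (Stein's conjecture in the plane is proved in \cite{OAI}.) Our constructions use the values of the vector fields along the whole trajectory, and they do not apply to that problem.

Section \ref{SecSpecial} explains the mechanism in a special case. Section \ref{SecKernels} collects what we need about kernels, and Section \ref{SecResults} states the results. Sufficiency is proved in Section \ref{SecSuff}. Sections \ref{SecAvg}--\ref{SecScaling} contain the three ingredients of the proof of necessity, which is completed in Section \ref{SecProof}. Section \ref{SecExamples} treats the examples.

\section{A special case}\label{SecSpecial}

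For a function $u$ on a Euclidean space, write
\[
u_{[x,x+h]}=\int_0^1u(x+\theta h)\,d\theta
\]
for its mean over a segment. On $\R^3$, with coordinates $(x,w,z)$, let $X_1=\partial_x$ and $X_2=\partial_w+u(x)\partial_z$. Then
\begin{equation}\label{EqSpecial}
e^{sX_1+tX_2}(x,w,z)=\big(x+s,\ w+t,\ z+t\,u_{[x,x+s]}\big).
\end{equation}
Three observations drive the proof.

First, the mean $u_{[x,x+s]}$ can be made, for most $x$, to take prescribed values at prescribed finitely many orders of magnitude of $s$, provided these are chosen far enough apart. By choosing the size of $s$ we then choose the slope of a segment in the $(w,z)$ plane, and by choosing the size of $t$ we choose its length. This brings in Nikodym sets.

Second, dilating $z$ replaces $u$ by $\epsilon u$ and leaves operator norms unchanged. A bad $u$ can therefore be made as small as we like in $C^\infty$.

Third, a term such as $xw\,\partial_z$ added to $X_2$ disappears when $w$, $z$, and $t$ are all magnified by a large common factor. Such a term can restore H\"ormander's condition, but it cannot restore boundedness.

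When one parameter carries two monomials, we use a two-dimensional version of the first observation: the mean of a smooth function over a segment can be made nearly any function of the direction of the segment.

\section{Kernels}\label{SecKernels}

A Calder\'on--Zygmund kernel on $\R^M$ is a distribution $K$, smooth away from $0$, such that
\[
|\partial^\alpha K(t)|\leq C_\alpha|t|^{-M-|\alpha|},\qquad \Big|\int K(t)\phi(Rt)\,dt\Big|\leq C.
\]
The second estimate is required for all $R>0$ and all smooth $\phi$ supported in the unit ball with $\|\phi\|_{C^1}\leq1$. The Dirac mass $\delta_0$ is an example. Product kernels are defined by the corresponding iterated conditions; see \cite[Definition 2.1.1]{NRS} or \cite[\S16]{Str}. We use three immediate consequences of the definition.
\begin{itemize}
\item Tensor products of Calder\'on--Zygmund kernels with bounded constants form a bounded set of product kernels.
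\item The constants are invariant under dilating each factor separately.
\item If $\{K_j\}$ is a bounded set of product kernels and $c\in\ell^1$, then $\sum c_jK_j$ is a product kernel.
\end{itemize}

By a \emph{bump} on $\R^M$ we mean a smooth $\varphi\geq0$ with $\int\varphi=1$ and with compact support in $(0,\infty)^M\cap\{|t|\leq1\}$. We put $\varphi_r(t)=r^{-M}\varphi(t/r)$.

\begin{lemma}\label{LemKer}
Fix bumps $\varphi,\varphi^+,\varphi^-$. If $0<r_{k+1}\leq r_k/2$, then the finite sums
\[
\sum_{k=1}^J(\varphi^+_{r_k}-\varphi^-_{r_k}),\qquad\sum_{k=1}^J(-1)^k\varphi_{r_k}
\]
are Calder\'on--Zygmund kernels, with constants independent of $J$ and of the $r_k$.
\end{lemma}

\begin{proof}
The supports of the terms have bounded overlap, which gives the differential inequalities. For any of the three bumps, $\int\varphi(t)\phi(Rr_kt)\,dt$ vanishes when $Rr_k\geq C$, and it always equals $\phi(0)+O(Rr_k)$. The errors with $Rr_k<C$ have a bounded sum. The terms $\phi(0)$ cancel, except for at most one.
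\end{proof}

\section{Statement of results}\label{SecResults}

Write $t=(t_1,\ldots,t_\nu)$ with $t_\mu\in\R^{N_\mu}$. For each $\mu$, let $\sA_\mu$ be a finite nonempty set of nonzero multi-indices such that $t^\alpha$ depends only on $t_\mu$ for $\alpha\in\sA_\mu$. Let $\sA=\bigcup_\mu\sA_\mu$. Set
\[
m_\mu=\min_{\alpha\in\sA_\mu}|\alpha|,\qquad\sA_\mu^0=\{\alpha\in\sA_\mu:|\alpha|=m_\mu\}.
\]
Let $X=(X_\alpha)_{\alpha\in\sA}$ be a family of $C^\infty$ vector fields on $\R^n$. All questions are local, so we may assume the vector fields have compact support. Along with $T$ we consider
\[
\sM f(x)=|\psi(x)|\sup_{\delta\in(0,a]^\nu}\frac1{|Q|}\int_Q|f(\gamma_{\delta t}(x))|\,dt,
\]
where $Q=\{t:|t_\mu|\leq1\text{ for all }\mu\}$ and $\delta t=(\delta_1t_1,\ldots,\delta_\nu t_\nu)$.

\begin{defn}
The family $X$ satisfies $\cS$ if, for each $\mu$, at least one of the following holds.
\begin{itemize}
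\item[(i)] The vector fields $X_\alpha$, $\alpha\in\sA_\mu$, satisfy H\"ormander's condition at $0$.
\item[(ii)] $\sA_\mu$ has a single element $\alpha$, and for every $\mu'\neq\mu$ the vectors
\[
X_\alpha(0),\qquad \big(\ad(X_\alpha)^kX_\beta\big)(0)\quad(k\geq0,\ \beta\in\sA^0_{\mu'})
\]
span $\R^n$.
\end{itemize}
\end{defn}

We call $X'$ a \emph{flat perturbation} of $X$ if every $X'_\alpha-X_\alpha$ vanishes to infinite order at $0$. Condition $\cS$ is unchanged by flat perturbations.

\begin{thm}\label{ThmMain}
Suppose the vectors $X_\alpha(0)$, $\alpha\in\sA$, are linearly independent.
\begin{itemize}
\item[(a)] Suppose $\cS$ holds. For every flat perturbation $X'$ of $X$ there is $a>0$ with the following property. If $\psi\in C_0^\infty(\R^n)$ and the product kernel $K$ are supported in balls of radius $a$ about the origin, then the operators $T$ and $\sM$ defined by $X'$ are bounded on $L^p$, $1<p<\infty$.
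\item[(b)] Suppose $\cS$ fails. There is a flat perturbation $X'$ of $X$ with the following property. For every $a>0$ and every $\psi\in C_0^\infty(\R^n)$ with $\psi(0)\neq0$, there is a product kernel supported in $\{|t|<a\}$ for which $T$ is unbounded on every $L^p$, $1\leq p\leq\infty$. If $N_\mu=1$ for all $\mu$, then $\sM$ is also unbounded on every $L^p$, $1\leq p<\infty$.
\end{itemize}
\end{thm}

In (b), one perturbation and one kernel work for all $p$. The case $\nu=1$ shows that, in this sense, the curvature condition of \cite{CNSW} is necessary even within the class of exponentials.

\begin{cor}
Let $\nu=1$, and suppose there are at least two vector fields $X_\alpha$, linearly independent at $0$. Then all flat perturbations of $X$ give locally $L^2$ bounded operators $T$ if and only if the $X_\alpha$ satisfy H\"ormander's condition at $0$.
\end{cor}

For instance, there are smooth vector fields $X,Y$ on $\R^3$ such that the maximal function along $e^{tX+t^2Y}$ is unbounded on every $L^p$, $p<\infty$. With two parameters, H\"ormander's condition does not help, even for the most classical kernel.

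\begin{thm}\label{ThmHor}
There is $G\in C^\infty(\R)$, vanishing to infinite order at $0$, with the following properties. The vector fields
\[
X_1=\partial_x,\qquad X_2=\partial_w+\big(xw+G(x)\big)\partial_z
\]
and their commutators of length at most three span the tangent space at every point of $\R^3$. Nevertheless, for every $a>0$ and every $\psi$ with $\psi(0)\ne0$, both $\sM$ and the double Hilbert transform
\[
Hf=\psi\cdot\mathrm{p.v.}\iint_{|s|,|t|<a}f\circ e^{sX_1+tX_2}\,\frac{ds\,dt}{st}
\]
are unbounded on every $L^p$, $1\leq p<\infty$.
\end{thm}

Here $X_1$, $X_2$, and the pair $X_1,X_2$ each generate a finitely generated involutive distribution. So the three conditions discussed in \cite[\S17.7]{Str} do not imply boundedness. When $G=0$ both operators are locally bounded, by \cite{SS3}.

Our last result concerns the theorem of Jessen, Marcinkiewicz, and Zygmund \cite{JMZ}. Given a smooth frame $X_1,X_2,X_3$ on $\R^3$, define the boxes
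\[
B_\delta(P)=\{e^{t_1X_1+t_2X_2+t_3X_3}P:|t_j|<\delta_j\}.
\]
For the coordinate frame, these boxes differentiate all of $L^p$, $p>1$.

\begin{thm}\label{ThmDiff}
Let $\eta>0$ and $k_0\in\N$. There are $G\in C^\infty(\R)$ with $\|G\|_{C^{k_0}}<\eta$ and an open set $E\subset\R^3$ with $|E\cap[0,1]^3|<\eta$ such that, for the frame $\partial_x$, $\partial_w+G(x)\partial_z$, $\partial_z$,
\[
\limsup_{\delta\to0}\frac{|E\cap B_\delta(P)|}{|B_\delta(P)|}=1
\]
for all $P$ in a subset of $[0,1]^3$ of measure greater than $1-\eta$.
\end{thm}

\begin{rmk}
Theorem \ref{ThmMain} says what a Taylor series guarantees. It does not say that every family violating $\cS$ is bad: real analytic families never are \cite{SS3}. Also, some restriction such as $N_\mu=1$ is needed in the statement about $\sM$. If $\nu=1$ and all monomials are linear, polar coordinates write $\sM$ as an average of maximal functions along flows, and it is always locally bounded.
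\end{rmk}

\section{Sufficiency}\label{SecSuff}

Give $X_\alpha$, $\alpha\in\sA_\mu$, the degree in $\N^\nu$ whose $\mu$th component is $|\alpha|$ and whose other components are $0$. Degrees add under commutators, and we order them componentwise. We use the following special case of the theorems of Street and of Stein and Street. See \cite[\S3, \S17.1, Theorem 7.1]{Str} for $T$ on $L^2$, and \cite{SS2} for $L^p$ and for $\sM$.

\begin{thm}[\cite{Str,SS2}]\label{ThmSS}
Suppose there is a finite list $(Y_1,d_1),\ldots,(Y_q,d_q)$ of iterated commutators with their degrees, which includes all the $X_\alpha$, such that near $0$
\begin{equation}\label{EqInv}
[Y_i,Y_j]=\sum_{d_l\leq d_i+d_j}c_{ij}^lY_l,\qquad c_{ij}^l\in C^\infty.
\end{equation}
Then $T$ and $\sM$ are bounded on $L^p$, $1<p<\infty$, provided $a$ and the supports of $\psi$ and $K$ are sufficiently small.
\end{thm}

\begin{proof}[Proof of Theorem \ref{ThmMain}(a)]
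Since $X'$ also satisfies $\cS$, we may take $X'=X$. Choose $R\geq\max_\sA|\alpha|$ so that all of the spanning in $\cS$ is achieved by commutators whose degrees have all components at most $R$. These commutators still span on a neighborhood of $0$. Let our list consist of all iterated commutators whose degrees have all components at most $R$.

By the Jacobi identity, it suffices to show that each iterated commutator $Y$, of degree $d$, is a smooth combination of members of the list of degree at most $d$. This is clear unless some component $d_\mu$ exceeds $R$. Fix such a $\mu$.

If (i) holds for $\mu$, the spanning commutators involve only the $\mu$th parameter, so their degrees are at most $d$. Suppose (ii) holds, with $\sA_\mu=\{\alpha\}$. If $Y$ involves only $X_\alpha$, then it has length at least two, so $Y=0$. Otherwise $d_{\mu'}\geq m_{\mu'}$ for some $\mu'\neq\mu$. The spanning vector fields given by (ii) for this $\mu'$ again have degree at most $d$. This proves \eqref{EqInv}.
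\end{proof}

\section{Averages over intervals and segments}\label{SecAvg}

The first lemma prescribes the mean of a function over an interval in terms of the length of the interval.

\begin{lemma}\label{LemScale}
Let $\sigma_1,\ldots,\sigma_J\in\R$ and $0<\eta<1$. There are a $1$-periodic $u\in C^\infty(\R)$, a $1$-periodic closed set $\Omega$ with $|[0,1]\setminus\Omega|<\eta$, and numbers $r_k\in(0,1]$ with $r_{k+1}\leq\eta r_k$, such that
\[
|u_{[x,x+h]}-\sigma_k|\leq\eta\qquad\text{whenever }x\in\Omega\text{ and }\eta r_k\leq|h|\leq r_k.
\]
Moreover, $u$ is constant on $[x-r_J,x+r_J]$ for each $x\in\Omega$.
\end{lemma}

\begin{proof}
Let $\kappa=\eta/(8J)$. Choose a smooth $1$-periodic function $v$ of mean zero with $v(x)=1$ when $\operatorname{dist}(x,\Z)\geq\kappa$. The integral of $v$ over any interval is bounded by a constant $C_v$. Put $\sigma_0=0$ and $S=\sum_j|\sigma_j-\sigma_{j-1}|$. Choose positive integers $\lambda_1=1,\lambda_2,\ldots,\lambda_J$ recursively so that, with $r_k=\kappa/\lambda_k$,
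\[
\lambda_{k+1}\geq\lambda_k/\eta,\qquad \frac{C_vS}{\lambda_{k+1}\eta r_k}\leq\eta.
\]
Define
\[
u(x)=\sum_{j=1}^J(\sigma_j-\sigma_{j-1})v(\lambda_jx),\qquad
\Omega=\{x:\operatorname{dist}(\lambda_jx,\Z)\geq2\kappa\text{ for all }j\}.
\]
Then $|[0,1]\setminus\Omega|\leq4\kappa J<\eta$.

Let $x\in\Omega$ and $|h|\leq r_k$. For $j\leq k$ we have $v(\lambda_j\,\cdot)=1$ between $x$ and $x+h$, so these terms contribute exactly $\sigma_k$. If also $|h|\geq\eta r_k$, the terms with $j>k$ contribute at most $C_vS/(\lambda_{k+1}\eta r_k)\leq\eta$ to the mean. Taking $k=J$ in the first step gives the last assertion.
\end{proof}

The next lemma prescribes the mean over a segment in terms of its direction. It is similar in spirit to Falconer's sets with prescribed projections \cite{Fal}, though the proof is different. We use the range and support theorems for the Radon transform \cite[Chapter I, \S2]{Hel}, in the following form.

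Let $\omega(\theta)=(\cos\theta,\sin\theta)$. Suppose $F(\theta,s)$ is smooth, satisfies $F(\theta+\pi,-s)=F(\theta,s)$, and vanishes for $|s|\geq1$. Suppose also that, for each $j\geq0$, the moment $\int F(\theta,s)s^j\,ds$ is a homogeneous polynomial of degree $j$ in $\omega(\theta)$. Then there is a smooth function, supported in the closed unit disc, whose integral over each line $\{x\cdot\omega(\theta)=s\}$ is $F(\theta,s)$.

\begin{lemma}\label{LemDir}
Let $\varpi$ be a probability measure with compact support in $\{h\in\R^2:h_1\neq0\}$. Let $c:\R\to\R$ be continuous and let $\eta>0$. There is $u\in C_0^\infty(\R^2)$ such that
\[
\big\{(x,h):x\in[0,1]^2,\ |u_{[x,x+h]}-c(h_2/h_1)|>\eta\big\}
\]
has measure less than $\eta$ with respect to $dx\,d\varpi(h)$.
\end{lemma}

\begin{proof}
Let $\theta(h)$, defined modulo $\pi$, be the angle of the normal to $h$. Choose a real $\pi$-periodic trigonometric polynomial $q$, of degree at most $2M$, with
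\[
|q(\theta(h))-c(h_2/h_1)|\leq\eta/2\qquad\text{on }\supp\varpi.
\]
Fix an even $\phi\in C_0^\infty(-1,1)$ with $\int\phi=1$, and let $r>0$ be small.

We can add to $\phi$ an even smooth function supported in $(-r,r)$ so that the sum $\tilde\phi$ has vanishing moments of all orders less than $2M$. Then $F(\theta,s)=q(\theta)\tilde\phi(s)$ satisfies the conditions above. Indeed, its moments of odd order and of order less than $2M$ vanish. For even $j\geq2M$, $q$ is a homogeneous polynomial of degree $j$ in $\omega(\theta)$. So there is a smooth $u_0$, supported in the unit disc, whose line integrals equal $q(\theta)\phi(s)$ whenever $|s|\geq r$. We will need no bounds on $u_0$.

Take a Poisson point process of intensity $\Lambda=r^{-3/2}$ in a fixed square that contains the unit neighborhoods of all the segments under consideration. Define the random function
\[
u(x)=\frac1{\Lambda r^2}\sum_{P}u_0\Big(\frac{x-P}r\Big),
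\]
where the sum runs over the points of the process. Almost surely $u\in C_0^\infty(\R^2)$.

Fix a segment $[x,x+h]$. Let $\mathcal R$ be the rectangle of length $|h|$ and width $2r$ having this segment as its axis. Let $s_P$ be the signed distance from $P$ to the axis. With probability $1-O(\Lambda r^2)=1-O(r^{1/2})$, both of the following hold:
\begin{itemize}
\item no point of the process is within distance $r$ of an endpoint of the segment;
\item no point of the process in $\mathcal R$ has $|s_P|<r^2$.
\end{itemize}
On this event, the segment meets only those discs $B(P,r)$ with $P\in\mathcal R$, and it meets each of them in a full chord. Hence $u_{[x,x+h]}$ equals
\[
Z=\frac{q(\theta(h))}{\Lambda r|h|}\sum_{P\in\mathcal R}\phi(s_P/r).
\]
The random variable $Z$ has mean $q(\theta(h))$ and variance
\[
\frac{q(\theta(h))^2\int\phi^2}{\Lambda r|h|}=O(r^{1/2}).
\]
By Chebyshev's inequality, $|u_{[x,x+h]}-c(h_2/h_1)|>\eta$ with probability $O(r^{1/2})$. The constant is uniform for $x\in[0,1]^2$ and $h\in\supp\varpi$, and it does not depend on $r$. For small $r$, Fubini's theorem gives a realization of $u$ with the required property.
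\end{proof}

Finally, we need a finite form of Nikodym's theorem \cite{Nik}. The theorem gives a set $A\subset(0,1)^2$ of measure $1$ such that through each point of $A$ there passes a line meeting $A$ at no other point.

\begin{lemma}\label{LemNik}
Let $0<\eta<1$. There are an open set $E\subset(0,1)^2$, compact sets $F_1,\ldots,F_J\subset(0,1)^2$, slopes $\sigma_1,\ldots,\sigma_J$, and numbers $\tau,\kappa\in(0,1)$ such that $|E|<\eta$, $|\bigcup F_k|>1-\eta$, and
\begin{equation}\label{EqNik}
(w+s,\ z+\sigma_ks+\zeta)\in E\qquad\text{whenever }(w,z)\in F_k,\quad\eta\tau\leq|s|\leq\tau,\quad|\zeta|\leq\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Let $E\subset(0,1)^2$ be an open set with $|E|<\eta$ that contains $(0,1)^2\setminus A$. By Fubini's theorem, the line through almost every point of $A$ is not vertical.

Let $O(\sigma,\tau,\kappa)$ be the set of $(w,z)\in(0,1)^2$ for which the inclusion in \eqref{EqNik} holds with slope $\sigma$. This set is open. By compactness, almost every point of the square lies, for all large $j$, in the union of the sets $O(\sigma,1/j,\kappa)$ over rational $\sigma$ and rational $\kappa>0$. So for some $j$, finitely many of these sets cover measure greater than $1-\eta$. Take suitable compact subsets of them, and take the smallest $\kappa$.
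\end{proof}

\section{The model operators}\label{SecModel}

If $\cS$ fails, we are in one of two cases.
\begin{itemize}
\item[(A)] For some $\mu$, the set $\sA_\mu$ has at least two elements and (i) fails. Choose $\alpha\in\sA_\mu$ of least degree, and then $\beta\in\sA_\mu\setminus\{\alpha\}$ of least degree. The \emph{active variable} is $t=t_\mu$.
\item[(B)] For some $\mu$, $\sA_\mu=\{\alpha\}$ and the spanning in (ii) fails for some $\mu'\neq\mu$. Choose $\beta\in\sA^0_{\mu'}$. The \emph{active variable} is $t=(t_\mu,t_{\mu'})$.
\end{itemize}
In this section and the next, $t$ denotes the active variable, and the other variables are set equal to $0$. Linear independence forces $n\geq3$ in both cases.

Write points of $\R^n$ as $(y,z)\in\R^{n-1}\times\R$. Let $h(t)\in\R^{n-1}$ have components $h_1=t^\alpha$ and $h_2=t^\beta$, with each further component either zero or a monomial. The \emph{model maps} are
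\begin{align*}
\Gamma_t(y,z)&=\big(y+h(t),\ z+t^\alpha u_{[y,y+h(t)]}\big),&&u=u(y_1,y_2)\in C_0^\infty(\R^2),&&\text{in case (A)},\\
\Gamma_t(y,z)&=\big(y+h(t),\ z+t^\beta u_{[y_1,y_1+t^\alpha]}\big),&&u\in C^\infty(\R)\text{ periodic},&&\text{in case (B)}.
\end{align*}
They are the time one maps of $h(t)\cdot\partial_y+t^\alpha u\,\partial_z$ and $h(t)\cdot\partial_y+t^\beta u\,\partial_z$, respectively. We call the change in $z$ the \emph{displacement}.

Fix $\chi_0\in C_0^\infty(-2,3)$ with $0\leq\chi_0\leq1$ and $\chi_0=1$ on $[-1,2]$. Put $\chi_1(y)=\prod_i\chi_0(y_i)$. If $y\in[0,1]^{n-1}$ and each factor of $t$ has norm at most $1$, then $\chi_1(y+h(t))=1$.

\begin{prop}\label{PropSing}
There are $c_1>0$ and a bounded set $\mathcal B$ of smooth product kernels in the active variable, supported where each factor of $t$ has norm at most $1$, with the following property. For every $J$ there are $u$ as above, $K\in\mathcal B$, a box $E$, and functions $f\in C_0^\infty(\R^n)$ and $g$, with $0\leq f,g\leq1_E$, such that
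\[
\iint g(Y)f(\Gamma_t(Y))K(t)\,dt\,dY\geq c_1J|E|.
\]
\end{prop}

\begin{proof}
We will write $K$ as a sum of $J$ probability densities minus a sum of $J$ others. For each density, choose $t$ according to that density and $y$ uniformly in $[0,1]^{n-1}$. We will find $u$ and $\ell>0$ such that, with probability at least $9/10$,
\begin{equation}\label{EqDisp}
|\text{displacement}|\leq\ell\ \text{ for a positive term},\qquad
|\text{displacement}|\geq4\ell\ \text{ for a negative term}.
\end{equation}
This suffices. Take $f(y,z)=\chi_1(y)\vartheta(z/\ell)$, where $0\leq\vartheta\leq1$ is smooth, equals $1$ on $[-2,2]$, and is supported in $(-3,3)$. Let $g$ be the indicator function of $[0,1]^{n-1}\times[-\ell,\ell]$, and let $E=[-2,3]^{n-1}\times[-3\ell,3\ell]$. Each positive term contributes at least $\frac9{10}\cdot2\ell$, and each negative term has size at most $\frac1{10}\cdot2\ell$.

\emph{Case} (A). The function $t^\beta/t^\alpha$ is not constant on the positive orthant. So there are bumps $\varphi^\pm$ whose supports it maps onto disjoint compact sets $D^\pm\subset(0,\infty)$. Let $r_k=R^{-k}$ and
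\[
K=\sum_{k=1}^J(\varphi^+_{r_k}-\varphi^-_{r_k}).
\]
On the support of $\varphi^\pm_{r_k}$ we have $h_2/h_1\in r_k^{|\beta|-|\alpha|}D^\pm$. Choose $R\geq2$ so that every set of this form with a plus sign is disjoint from every one with a minus sign. Any $R$ works if $|\beta|=|\alpha|$, and any large $R$ works otherwise.

Let $c$ be a continuous function equal to $0$ on the plus sets and $1$ on the minus sets. Let $8\ell$ be the minimum of $t^\alpha$ on $\supp K$. Apply Lemma \ref{LemDir} with $\eta=\min(\ell,1/(20J))$, taking for $\varpi$ the average of the images of the $2J$ densities under $(h_1,h_2)$. For each density, $|u_{[y,y+h(t)]}-c(h_2/h_1)|\leq\eta$ with probability at least $1-2J\eta\geq9/10$. This gives \eqref{EqDisp}.

\emph{Case} (B). Fix bumps $\varphi$ on $\R^{N_\mu}$ and $\varphi'$ on $\R^{N_{\mu'}}$. On their supports, $t^\alpha$ and $t^\beta$ lie in $[c_0,1]$ for some $c_0>0$. Put $\ell=c_0/8$. Apply Lemma \ref{LemScale} to $2J$ slopes, with $\sigma_k=0$ for even $k$ and $\sigma_k=1$ for odd $k$, and with $\eta=\min(\ell,1/10,2^{-|\alpha|})$. Set
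\[
K=\sum_{k=1}^{2J}(-1)^k\varphi_{s_k}\otimes\varphi',\qquad s_k=r_k^{1/|\alpha|}.
\]
On the support of the $k$th term, $\eta r_k\leq t^\alpha\leq r_k$. Hence \eqref{EqDisp} holds whenever $y_1\in\Omega$.

In both cases, Lemma \ref{LemKer} shows that the kernels form a bounded set.
\end{proof}

\begin{prop}\label{PropMax}
Suppose each active factor is one-dimensional. For every $L>0$ there are $u$, a finite set $\Delta$ of dilation parameters with components in $(0,1]$, a continuous compactly supported $f$ with $0\leq f\leq1$, and a bounded set $F$, such that $|F|\geq L|\supp f|>0$ and
\[
\max_{\delta\in\Delta}\ \frac1{|Q|}\int_Qf(\Gamma_{\delta t}(Y))\,dt\geq\frac1{16}\qquad(Y\in F).
\]
Here $Q$ is the unit box in the active variable.
\end{prop}

\begin{proof}
We now regard $\alpha$ and $\beta$ as positive integers.

\emph{Case} (A). Here $\alpha<\beta$, so $h_2/h_1=t^{\beta-\alpha}$ is injective for $t>0$. Let $r_k=4^{-k}$ for $1\leq k\leq J$. Choose a continuous $c$ with
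\[
c(t^{\beta-\alpha})=kt^{-\alpha}\qquad\text{for }t\in[r_k/2,r_k].
\]
Apply Lemma \ref{LemDir} with $\eta=1/(10J)$, taking for $\varpi$ the average of the images of the uniform measures on these intervals. By Chebyshev's inequality, for each $k$ at least half of the points $y\in[0,1]^{n-1}$ have the following property: for at least half of the $t\in[r_k/2,r_k]$, the displacement is within $1/10$ of $k$.

Take $f=\chi_1(y)\vartheta(z)$, where $\vartheta=1$ on $[-\frac14,\frac14]$ and $\supp\vartheta\subset[-\frac12,\frac12]$. For such $y$ and for $|z+k|\leq\frac18$, the average with $\delta=r_k$ is at least $\frac18$. These sets are disjoint for different $k$. Their total measure is at least $J/8$, while $|\supp f|\leq5^{n-1}$. Let $J$ be large.

\emph{Case} (B). Apply Lemma \ref{LemNik} with a small $\eta\leq2^{-\beta}$. Then apply Lemma \ref{LemScale} to the resulting slopes $\sigma_k$, with tolerance $\min(\kappa,2^{-\alpha},1/2)$. The points occurring in \eqref{EqNik} form a compact subset of $E$. Choose a continuous $f_0$, with $0\leq f_0\leq1$ and support in $E$, equal to $1$ on that subset. Put $f=\chi_1(y)f_0(y_2,z)$.

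Let $y\in[0,1]^{n-1}$ with $y_1\in\Omega$ and $(y_2,z)\in F_k$. Take $\delta=(r_k^{1/\alpha},\tau^{1/\beta})$ and $t\in[\frac12,1]^2$. Then $s=h_2(\delta t)$ lies in $[\eta\tau,\tau]$, and the displacement differs from $\sigma_ks$ by at most $\kappa$. Thus $f(\Gamma_{\delta t}(y,z))=1$, and the average is at least $\frac1{16}$. These points $(y,z)$ have measure at least $(1-\eta)/2$, while $|\supp f|\leq5^{n-2}\eta$. Let $\eta$ be small.
\end{proof}

\section{Scaling}\label{SecScaling}

We now show that every model map can be realized, approximately, by an arbitrarily small perturbation arbitrarily near the origin. The first step is a formal Frobenius theorem; compare the invariant submanifold condition in \cite{CNSW}.

\begin{lemma}\label{LemLeaf}
Let $\fg$ be a Lie algebra of smooth vector fields near $0$, whose values at $0$ span a space of dimension $r$. There is an $r$-dimensional submanifold $L$ through $0$ with the following property. If $f$ is smooth and vanishes on $L$, and $V\in\fg$, then $(Vf)|_L$ vanishes to infinite order at $0$.
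\end{lemma}

\begin{proof}
Choose $V_1,\ldots,V_r\in\fg$ independent at $0$. Let $L$ be the image of a small ball under $s\mapsto e^{s_rV_r}\cdots e^{s_1V_1}0$. A smooth function $f$ has $f|_L$ flat at $0$ if and only if
\begin{equation}\label{EqFlat}
(V_1^{k_1}\cdots V_r^{k_r}f)(0)=0\qquad\text{for all }k\in\N^r.
\end{equation}
Let $\fg_0$ be the subalgebra of vector fields vanishing at $0$. By the Poincar\'e--Birkhoff--Witt theorem, any product of elements of $\fg$ is a linear combination of the monomials in \eqref{EqFlat} and of products whose leftmost factor lies in $\fg_0$. A product of the second kind, applied to any function, vanishes at $0$. So \eqref{EqFlat} is equivalent to $(Pf)(0)=0$ for all products $P$ of elements of $\fg$, including the empty product. This last property passes from $f$ to $Vf$.
\end{proof}

The \emph{distinguished vector field} is $X_\alpha$ in case (A) and $X_\beta$ in case (B).

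\begin{prop}\label{PropScale}
Suppose $\cS$ fails and the $X_{\alpha'}(0)$, $\alpha'\in\sA$, are independent. After a flat perturbation of $X$ and a change of coordinates near $0$, there are a map $h$ as in Section \ref{SecModel} and disjoint closed balls $B_j\subset\{0<|x|<1/j\}$, $j\geq j_0$, with the following property.

Given $j$, a model map $\Gamma$, a compact set $\mathcal C$ of pairs $(t,Y)$, and $\eta>0$, there are
\begin{itemize}
\item a smooth vector field $Z$ supported in $B_j$, with $\|Z\|_{C^j}\leq2^{-j}$,
\item an invertible affine map $\Phi$ of $\R^n$, and
\item active dilation parameters $\delta$, each in $(0,1/j]$,
\end{itemize}
such that
\begin{equation}\label{EqApprox}
\Phi(Y)\in B_j,\qquad\big|\Phi^{-1}\circ\gamma'_{\delta t}\circ\Phi(Y)-\Gamma_t(Y)\big|<\eta\qquad\text{for }(t,Y)\in\mathcal C.
\end{equation}
Here $\gamma'$ is defined by any family which, on $B_j$, is obtained from $X$ by adding $Z$ to the distinguished vector field.
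\end{prop}

\begin{proof}
We will make the pullback under $\Phi$ of $\sum(\delta t)^{\alpha'}X'_{\alpha'}$ uniformly close to the vector field generating $\Gamma_t$, on a compact neighborhood of all the relevant trajectories of that vector field. The image of this neighborhood under $\Phi$ will lie in $B_j$. The model vector field is Lipschitz, so \eqref{EqApprox} then follows from Gronwall's inequality. All $O(\cdot)$ bounds below hold on this compact neighborhood. We let $\chi$ be a smooth function supported in $B_j$ and equal to $1$ near its center.

\emph{Case} (A). Apply Lemma \ref{LemLeaf} to the Lie algebra generated by the $X_{\alpha'}$, $\alpha'\in\sA_\mu$. Here $2\leq r<n$. Choose coordinates $x=(x',x'')\in\R^r\times\R^{n-r}$ with $L=\{x''=0\}$. The $x''$ components of $X_{\alpha'}(x',0)$ are flat at $x'=0$. Subtracting them is a flat perturbation, after which the $X_{\alpha'}$ are tangent to $L$ near $0$. We may then also choose the coordinates so that $X_\alpha=\partial_{x_1}$. Take the centers of the $B_j$ on $L$, close enough to $0$ that the $X_{\alpha'}$ are independent there.

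Fix $j$. Translate the center of $B_j$ to the origin. Then make a linear change of $x'$, preserving $\partial_{x_1}$, so that the values of the $X_{\alpha'}$ at the center are distinct coordinate vectors, in a fixed order, with $X_\beta$ second. For $0<\epsilon\leq\rho$, put $\delta=\rho$ and
\[
\Phi=\diag\big(\rho^{|\alpha|},\ \rho^{|\beta|}I_{r-1},\ \epsilon I_{n-r}\big),\qquad
Z=\epsilon\rho^{-|\alpha|}\chi(x)\,u\big(\rho^{-|\alpha|}x_1,\ \rho^{-|\beta|}x_2\big)\,\partial_{x_n}.
\]
For small $\rho$, the pullback of $\rho^{|\alpha|}(X_\alpha+Z)$ is exactly $\partial_{y_1}+u\,\partial_z$.

Now let $\alpha'\neq\alpha$, so that $|\alpha'|\geq|\beta|\geq|\alpha|$, and consider the pullback of $\rho^{|\alpha'|}X_{\alpha'}$.
\begin{itemize}
\item Its first component is $O(\rho)$, since that of $X_{\alpha'}$ vanishes at the center.
\item Its last $n-r$ components are $\rho^{|\alpha'|}\epsilon^{-1}O(\epsilon)=O(\rho)$, by tangency to $L$.
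\item Its other components are within $O(\rho)$ of those of $X_{\alpha'}$ at the center if $|\alpha'|=|\beta|$. They are $O(\rho)$ if $|\alpha'|>|\beta|$.
\end{itemize}
These bounds are uniform in $\epsilon\leq\rho$, and the limit as $\rho\to0$ is a model vector field. Choose $\rho$ small to obtain \eqref{EqApprox}. Then choose $\epsilon$ small to obtain $\|Z\|_{C^j}\leq2^{-j}$.

\emph{Case} (B). Choose coordinates $x=(x_1,\tilde x)$ with $X_\alpha=\partial_{x_1}$. For $\beta'\in\sA^0_{\mu'}$, let $b_{\beta'}(x_1)\in\R^{n-1}$ consist of the $\tilde x$ components of $X_{\beta'}(x_1,0)$. The failure of (ii) says that all derivatives at $0$ of all the $b_{\beta'}$ lie in one hyperplane. We may take it to be $\{x_n=0\}$. So the last component of each $b_{\beta'}$ is flat at $0$. Subtracting it is a flat perturbation, after which the last component of $X_{\beta'}$ is $O(|\tilde x|)$ near $0$. Take the centers of the $B_j$ on the $x_1$ axis, near $0$.

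Fix $j$, and translate the center of $B_j$ to the origin. At the center the $b_{\beta'}$ are independent and lie in $\{x_n=0\}$. After a linear change of $(x_2,\ldots,x_{n-1})$ they are distinct coordinate vectors, in a fixed order, with $b_\beta$ pointing along $x_2$. Write $m=m_{\mu'}$. Put $\delta=(\rho,\tau)$ and
\begin{equation}\label{EqPhiB}
\Phi=\diag\big(\rho^{|\alpha|},\ \tau^mI_{n-2},\ \epsilon\tau^m\big),\qquad
Z=\epsilon\chi(x)\,u\big(\rho^{-|\alpha|}x_1\big)\,\partial_{x_n}.
\end{equation}
For small $\rho$ and $\tau$, the pullbacks of $\rho^{|\alpha|}X_\alpha$ and $\tau^mZ$ are $\partial_{y_1}$ and $u(y_1)\partial_z$.

Fix $\rho$ and $\epsilon$, and let $\tau\to0$. If $\beta'\in\sA_{\mu'}$ has $|\beta'|>m$, the pullback of $\tau^{|\beta'|}X_{\beta'}$ tends to $0$. If $|\beta'|=m$, its first component is $O(\tau^m\rho^{-|\alpha|})$ and its last is $O(\tau^m/\epsilon)$, so both tend to $0$. Its other components tend to those of $b_{\beta'}(\rho^{|\alpha|}y_1)$, and these are within $O(\rho)$ of a coordinate vector. So we first choose $\rho$ small, then $\epsilon$ so that $\|Z\|_{C^j}\leq2^{-j}$, and finally $\tau$ small.
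\end{proof}

\section{Completion of the proof}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(b)]
A local change of coordinates affects neither flatness nor local $L^p$ boundedness. So we work with the family and the coordinates given by Proposition \ref{PropScale}.

For even $j$, take the data of Proposition \ref{PropSing} with $J=j$. For odd $j$, if all $N_\mu=1$, take the data of Proposition \ref{PropMax} with $L=j$; otherwise put $Z_j=0$. In each case $f$ is uniformly continuous and the kernel is integrable. So the lower bounds in those propositions survive, up to a factor of $2$, if $\Gamma$ is replaced by any map close enough to it on a suitable compact set. Proposition \ref{PropScale} provides such a map, together with $Z_j$, $\Phi_j$, and $\delta_j$.

Let $X'$ be obtained by adding $\sum_jZ_j$ to the distinguished vector field. The sum converges in $C^\infty$, and each term vanishes near $0$. So $X'$ is a flat perturbation. The balls $B_j$ are disjoint, so \eqref{EqApprox} holds for $X'$ for every $j$. Fix $a$ and $\psi$. For large $j$, $|\psi|$ is bounded below on $B_j$, so we may ignore $\psi$.

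Consider $\sM$ first. Transport $f$ and $F$ by $\Phi_j$, which preserves ratios of measures, and let the inactive dilation parameters tend to $0$. For large odd $j$ we obtain a function $f_j$, with $0\leq f_j\leq1$, such that
\[
\big|\{\sM f_j\geq c\}\big|\geq j\,|\supp f_j|,
\]
where $c>0$ is independent of $j$. Thus $\sM$ is unbounded on $L^p$ for every $p<\infty$.

Now let $j$ be even. Let $K_j$ be the model kernel dilated by $\delta_j$, tensored with Dirac masses in the inactive variables. The $K_j$ form a bounded set of product kernels, and $K_j$ is supported in $\{|t|\leq2/j\}$. Let $T_K$ denote the operator \eqref{EqT} with kernel $K$ and without $\psi$. Transporting by $\Phi_j$ gives a set $E_j$ and functions $0\leq f_j,g_j\leq1_{E_j}$, with $f_j$ smooth and $g_j$ supported in $B_j$, such that
\[
\langle T_{K_j}f_j,g_j\rangle\geq\tfrac12c_1j|E_j|.
\]
Keep only the even $j>2/a$. For a sequence $c\in\ell^1$ indexed by these integers, put $K^c=\sum_ic_iK_i$. This is a product kernel supported in $\{|t|<a\}$. The linear functionals
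\[
c\mapsto|E_j|^{-1}\langle T_{K^c}f_j,g_j\rangle
\]
are continuous on $\ell^1$, because the $K_i$ are bounded as distributions. Their norms tend to infinity. By the uniform boundedness principle, they are unbounded at some $c\in\ell^1$. Since $\|f_j\|_p\|g_j\|_{p'}\leq|E_j|$ for every $p$, the operator with kernel $K^c$ is unbounded on every $L^p$.
\end{proof}

\section{Examples}\label{SecExamples}

\subsection{H\"ormander's condition does not suffice}

\begin{proof}[Proof of Theorem \ref{ThmHor}]
For any $G$,
\[
[X_1,X_2]=(w+G'(x))\partial_z,\qquad[X_2,[X_1,X_2]]=\partial_z,
\]
so H\"ormander's condition holds everywhere. When $G=0$, we have $\ad(X_1)X_2=w\partial_z$ and $\ad(X_1)^2X_2=0$. Thus $\cS$ fails and we are in case (B). The coordinates already have the form required in the proof of Proposition \ref{PropScale}. In that proof we may replace the balls $B_j$ by slabs $\{x\in I_j\}$, where the $I_j$ are disjoint intervals tending to $0$, and we may take $\chi=\chi(x)$. The perturbation then has the form $G(x)\partial_z$. The odd values of $j$ make $\sM$ unbounded, as in Section \ref{SecProof}. We use the even values to treat $H$.

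The model map is \eqref{EqSpecial}. Take $u(x)=\lambda\cos\lambda x$ with $\lambda\in2\pi\N$ large, so that
\[
\sigma:=u_{[x,x+s]}=\frac{\sin\lambda(x+s)-\sin\lambda x}{s}.
\]
Let $A_\pm=\{x\in[0,1]:\pm\sin\lambda x\geq\frac12\}$, and let $g$ be the indicator function of $A_-\times[0,1]^2$. Let $f=f_1(x)f_2(w)f_3(z)$, where the factors are smooth with values in $[0,1]$ and
\begin{itemize}
\item $f_1=1$ on $A_+$, and $\supp f_1\subset\{x\in[0,1]:\sin\lambda x\geq\frac14\}$;
\item $f_2=1$ on $[-5,6]$, and $\supp f_2\subset[-6,7]$;
\item $f_3=1$ on $[2,3]$, and $\supp f_3\subset[\frac32,\frac72]$.
\end{itemize}
Suppose $(x,w,z)\in\supp g$ and $x+s\in\supp f_1$. Then $\sigma$ has the same sign as $s$, and $|\sigma|\geq\frac34$. If also $z+\sigma t\in\supp f_3$, then $|t|\leq5$, so $f_2(w+t)=1$. Hence
\[
\int f_2(w+t)f_3(z+\sigma t)\,\frac{dt}t=\operatorname{sgn}(s)\int f_3(z+v)\,\frac{dv}v,
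\]
and the last integral is at least $\log\frac32$. It follows that
\begin{equation}\label{EqLog}
\int g(Y)\iint f(\Gamma_{s,t}(Y))\,\frac{ds\,dt}{st}\,dY\ \geq\ \log\tfrac32\iint_{A_-\times A_+}\frac{dx\,dx'}{|x-x'|}\ \geq\ c\log\lambda.
\end{equation}

Now transfer this by \eqref{EqPhiB}. The measure $ds\,dt/(st)$ is invariant under dilations. In the rescaled variables, the true map changes $x$ by $s$, changes $w$ by $t$, and changes $z$ by $t(\sigma+O(\tau/\epsilon))$. The supports of $f$ and $g$ are separated in both $x$ and $z$. So only $(s,t)$ in a fixed compact subset of $\{st\neq0\}$ contribute, and no principal value is involved. For large $j$, the truncation $|s|,|t|<a$ has no effect. Thus \eqref{EqLog} persists, with $c/2$ in place of $c$, when $\tau$ is small.

The functions $f$ and $g$ are bounded by the indicator function of a box independent of $\lambda$. Taking $\lambda=2\pi j$ on the $j$th slab shows that $H$ is unbounded on every $L^p$.
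\end{proof}

\subsection{Strong differentiation}

\begin{proof}[Proof of Theorem \ref{ThmDiff}]
We may assume $\eta<1$. For this frame,
\[
\gamma_t(x,w,z)=\big(x+t_1,\ w+t_2,\ z+t_3+t_2G_{[x,x+t_1]}\big).
\]
The map $t\mapsto\gamma_t(P)$ is a volume preserving diffeomorphism. Put $\eta_m=2^{-m-2}\eta$. We construct $G=\sum_{m\geq1}\epsilon_mu_m$ and sets $\Omega_m\subset\R$ recursively, and we write $G_m$ for the $m$th partial sum. At the start of step $m$ we will have $d_m>0$ such that $G_{m-1}$ is constant on $[x-d_m,x+d_m]$ for each $x\in\bigcap_{i<m}\Omega_i$.

Apply Lemma \ref{LemNik} with $\eta_m$. This gives sets $E^m$ and $F_k$, slopes $\sigma_k$, and numbers $\tau_m$ and $\kappa_m$. Extend the sets $\Z^2$-periodically. Apply Lemma \ref{LemScale} to these slopes with tolerance $\min(\eta_m,\kappa_m/3)$. After replacing $x$ by a large integer multiple of $x$, we obtain $u_m$, $\Omega_m$, and numbers $r_k\leq\min(d_m,1/m)$. The last assertion of that lemma provides $d_{m+1}$. Choose $\epsilon_m\in(0,1)$ so small that
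\[
\|\epsilon_mu_m\|_{C^{k_0+m}}\leq\eta_m,\qquad
\epsilon_m\|u_m\|_\infty\leq2^{-m}\kappa_i\epsilon_i/3\quad(i<m).
\]
Then $G$ is smooth, $\|G\|_{C^{k_0}}<\eta$, and $\|G-G_m\|_\infty\leq\kappa_m\epsilon_m/3$.

For a large integer $L_m\geq m$, define
\[
\Psi_m(x,w,z)=\Big(L_mw,\ L_m\epsilon_m^{-1}\big(z-G_{m-1}(x)w\big)\Big),
\]
and put $U_m=\Psi_m^{-1}(E^m)$ and $V_m=\Psi_m^{-1}(\bigcup_kF_k)$. By periodicity, if $L_m$ is large enough,
\[
|U_m\cap[0,1]^3|<2\eta_m,\qquad|[0,1]^3\setminus V_m|<2\eta_m.
\]
Let $E=\bigcup_mU_m$. This set is open, and $|E\cap[0,1]^3|<\eta$. The points $P=(x,w,z)\in[0,1]^3$ with $x\in\bigcap_m\Omega_m$ and $P\in\bigcap_mV_m$ have measure at least $1-3\sum\eta_m>1-\eta$.

Fix such a point $P$, fix $m$, and choose $k$ with $\Psi_m(P)\in F_k$. Put
\[
\delta=\big(r_k,\ \tau_m/L_m,\ \kappa_m\epsilon_m/(3L_m)\big).
\]
Suppose $\eta_m\delta_i\leq|t_i|<\delta_i$ for $i=1,2$, and $|t_3|<\delta_3$. The function $G_{m-1}$ is constant between $x$ and $x+t_1$. So, with $s=L_mt_2$,
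\[
\Psi_m(\gamma_t(P))-\Psi_m(P)=(s,\ \sigma_ks+\zeta),
\]
where
\[
\zeta=s\big((u_m)_{[x,x+t_1]}-\sigma_k\big)+\frac s{\epsilon_m}(G-G_m)_{[x,x+t_1]}+\frac{L_mt_3}{\epsilon_m}.
\]
Each of the three terms is at most $\kappa_m/3$ in absolute value. By \eqref{EqNik}, $\gamma_t(P)\in U_m$. Therefore
\[
|E\cap B_\delta(P)|\geq(1-\eta_m)^2|B_\delta(P)|.
\]
All components of $\delta$ are at most $1/m$. Letting $m\to\infty$ completes the proof.
\end{proof}

\end{document}
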